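\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Fundamental Limits of Coded Caching: Beyond Partial Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Tian obtained an inner bound to the memory-rate tradeoff of caching systems with $N$ files and $K$ users by partially decomposing the transmissions of an uncoded prefetching scheme. We enlarge this bound and its later improvements in two ways, and give matching outer bounds for linear prefetching with arbitrary delivery. We first observe that transposing the prefetching matrix exchanges files and caches. This leads to a family of binary codes in closed form for all $N\leq K$. For $N=K\geq4$ the family has $N-2$ new tradeoff points. For $N\leq K\leq 2N-2$ and $K\geq 4$, one of its points is both new and optimal under linear prefetching; for $(N,K)=(3,4)$ this point is $(6/13,24/13)$. We then consider two files. Here the Zhang--Tian bound is shown to be optimal under linear prefetching above an explicit memory size $M^*\leq3/4$, for every $K$. Between $1/K$ and $M^*$, a second construction improves every segment of the bound, for all odd $K\geq5$ and all sufficiently large even $K$.
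\end{abstract}

\section{Introduction}

In the caching problem of Maddah-Ali and Niesen \cite{MN}, a server holds $N$ independent files, each of $F$ uniformly distributed symbols. Each of $K$ users fills a cache of $MF$ symbols before the demands are known. User $k$ then requests file $d_k$, and the server multicasts at most $RF$ symbols, from which every user must recover its file without error. The problem is to find the achievable pairs $(M,R)$.

The answer is known when prefetching is uncoded \cite{YMA}. For $N\leq K$ and small caches, coded prefetching does better \cite{CFL,TC,GV}. Zhang and Tian \cite{ZT} placed the schemes of \cite{YMA} and \cite{TC} at the two ends of one family, whose intermediate members give further points. The inner bound has since been improved by the scheme of Lu {\em et al.} \cite{LLK}, which was designed for private demands. It has also been improved by a single point for $(N,K)=(3,3)$, which Cao and Xu \cite{CX} found by computer search.

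In this work we give two constructions that go beyond the convex hull of these results. The first gives new points when $K\leq 2N-2$, and it extends the point of Cao and Xu to all $N\leq K$. The second is for two files, where it improves the segments between the Tian--Chen points. Each construction is accompanied by an outer bound for linear prefetching. One proves that a new point is optimal. The other shows where the two-file improvement must stop.

Section \ref{sec:pre} reviews the known bounds. Section \ref{sec:example} describes the transposition and an example for $(N,K)=(3,4)$. The results are stated in Section \ref{sec:results}, the codes are constructed in Section \ref{sec:codes}, and the outer bounds are proved in Section \ref{sec:converse}. Section \ref{sec:conclusion} lists what remains open. The comparison with earlier schemes is in the appendix.

\section{Relevant Results and Preliminaries}
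\label{sec:pre}

We assume $2\leq N\leq K$ throughout. Let $\phi$ be the piecewise linear function on $[0,1]$ with $\phi(t/K)=\frac{t(t-1)}{K(K-1)}$ for $t=0,\ldots,K$. It is convex, and
\begin{equation}
\phi(p)=\max_{s=0,\ldots,K-1}\frac{2sKp-s(s+1)}{K(K-1)}.\label{eq:phi}
\end{equation}
Applying Jensen's inequality to a binomial variable gives $\phi(p)\leq p^2$.

\subsection{Existing Inner Bounds}
\label{sec:known}

For $t=0,\ldots,K$, the schemes of Yu {\em et al.} \cite{YMA} and of Tian and Chen \cite{TC} achieve, respectively,
\begin{gather}
\left(\frac{Nt}{K},\ \frac{\binom{K}{t+1}-\binom{K-N}{t+1}}{\binom Kt}\right),\label{eq:YMA}\\
\left(\frac tK+(N-1)\phi\Big(\frac tK\Big),\ N-\frac{Nt}{K}\right).\label{eq:TC}
\end{gather}
The region of \cite[Theorem 1]{ZT} contains both families, and it is formed as follows. Fix $t$ and a demand, and choose one leader among the users requesting each file. The transmission of \cite{MN} for a set $\cB$ of $t+1$ users is split according to a partition of the files involved. A piece is sent if it contains the term intended for a leader. A user in $\cB$ then saves one of its $N\binom{K-1}{t-1}$ cache symbols for each sent piece that does not involve its own file. One further pattern uses uncoded transmissions and has the pair
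\begin{equation}
\big((N-m)t/K,\ m\big),\qquad m=\min(K-t,N).\label{eq:special}
\end{equation}
For every demand, some convex combination of these patterns must meet the rate constraint and the memory constraint of every user. Finally, the convex closure is taken over $t$.

G\'omez-Vilardeb\'o \cite{GV} achieves
\begin{equation}
\left(\frac{N}{Kg},\ N-\frac{N(N+1)}{K(g+1)}\right),\qquad g=1,\ldots,N.\label{eq:GV}
\end{equation}
Let $D=K(N-1)+1$, and let $(j)_i$ denote the falling factorial. The pairs of \cite[Theorem 1]{LLK} can be written as
\begin{equation}
\left(\sum_{i=1}^N\frac{(j)_i}{(D)_i},\ N-\frac{Nj}{D}\right),\qquad j=0,\ldots,D.\label{eq:LLK}
\end{equation}
Let $\cK$ be the set of pairs that are componentwise no smaller than some point in the convex closure of the Zhang--Tian region, (\ref{eq:GV}) and (\ref{eq:LLK}). To our knowledge, $\cK$ is the best published inner bound for $K\geq4$.

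\subsection{Existing Outer Bounds}

For $K\leq2N-1$, the optimal tradeoff is known for $M\leq\frac{N}{K(N-1)}$, that is, up to the point $g=N-1$ of (\ref{eq:GV}) \cite{KRJ2}. For two files, it is known for $M\leq1/K$ \cite{CFL} and for $M\geq2(K-2)/K$ \cite{Tian}. For $(N,K)=(3,3)$, Cao and Xu \cite{CX} determined the tradeoff of linear codes by a computer-aided argument. Their new point is $(3/5,3/2)$, and one of their new bounds is $10M+6R\geq15$.

\subsection{Linear Prefetching}

Prefetching is called {\em linear} if the file symbols belong to a finite field $\F$ and every cache consists of linear forms in them. No restriction is placed on the delivery or the decoding. We write $R_{\rm lin}(M)$ for the infimum of the rates of such codes, over all fields and file sizes. For a vector space $U$, we write $|U|=\dim U/F$. Both of our constructions use the following delivery rule.

\begin{lemma}\label{lem:coset}
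Fix linear caches and a demand. Let $B\subseteq\F^{NF}$ be a subspace of library values on which, for every $k$, the cache of user $k$ determines file $d_k$. Then the rate $N-|B|$ suffices for this demand.
\end{lemma}
\begin{proof}
The server sends the coset of $B$ that contains the library. Each user subtracts the contribution of a fixed coset representative from its cache, decodes on $B$, and adds the representative back.
\end{proof}

\section{Transposition and a New Code Example}
\label{sec:example}

\subsection{Exchanging Files and Caches}

Suppose that $K=N$ and that the demands are distinct. Write the prefetching as an $NMF\times NF$ block matrix $Z$. In a linear code, each user computes a linear estimate of its file from its cache, and the server supplies the estimation errors. Hence $RF=\operatorname{rank}(I-GZ)$, where $G$ has one block for each user, in the position of its demand.

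The matrices $I-GZ$ and $I-G^{\sf T}Z^{\sf T}=(I-ZG)^{\sf T}$ have kernels of the same dimension. Thus $Z^{\sf T}$ is a prefetching matrix with files of size $MF$ and caches of size $F$. For distinct demands it achieves
\[
\left(\frac1M,\ N-\frac{N-R}{M}\right).
\]
This map takes (\ref{eq:YMA}) to (\ref{eq:GV}), with $g=t$.

Vijith Kumar {\em et al.} \cite{KRJ1} and Shao {\em et al.} \cite{SGZT} gave codes for demands in which every file is requested. In each part of those codes, one user caches a sum over all files and decodes from the transmissions meant for the other users. Our first construction comes from transposing this idea. Repeated demands and $K>N$ are not covered by the argument above, so Section \ref{sec:codes} verifies the construction directly.

\subsection{A New Code Example}

Let $(N,K)=(3,4)$. The code has three layers, and in each layer a different file is special. In the layer where $C$ is special, the files contribute the bits
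\[
A_1,\ldots,A_4,\qquad B_1,\ldots,B_4,\qquad C_1,\ldots,C_4,\ c,
\]
and user $k$ caches $A_k+C_k+c$ and $B_k+C_k$. Over the three layers, a file has $13$ bits and a cache has $6$. For the demand $(A,A,B,C)$, the server sends in this layer
\[
A_1+A_2,\quad B_1+B_2,\quad A_4,\quad B_4,\quad C_3,\quad C_1+c,\quad C_2+c,\quad A_3+B_1+c.
\]
\begin{itemize}
\item User 1 uses $C_1+c$ to obtain $A_1$ and $B_1+c$ from its cache, and then finds $A_2$ and $A_3$. User 2 proceeds similarly.
\item User 3 uses $C_3$ to obtain $B_3$ and $A_3+c$, and then finds $B_1$ and $B_2$.
\item User 4 uses $A_4$ and $B_4$ to obtain $C_4$ and $c$, and then finds $C_1$ and $C_2$.
\end{itemize}
We will see that $8$ bits suffice in every layer and for every demand. The resulting pair is $(6/13,24/13)$. Memory sharing between the neighboring points $(3/8,2)$ and $(3/4,3/2)$ needs the rate $49/26$ at this memory size.

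\section{A New Inner Bound and Its Optimality}
\label{sec:results}

\subsection{The Inner Bound}

\begin{theorem}\label{thm:main}
For $2\leq N\leq K$ and $r=1,\ldots,N-1$, a binary linear code achieves
\[
M_r=\frac{N(N-1)}{KNr+N-1-r},\qquad R_r=N-\Big(N+1-\frac{N}{r+1}\Big)M_r .
\]
\end{theorem}

The case $r=N-1$ is the point of \cite{CFL}. The case $N=K=3$, $r=1$ is the point of \cite{CX}.

\begin{theorem}\label{thm:two}
Let $N=2$ and $1\leq t<\lfloor K/2\rfloor$. If $K$ is even and $t=K/2-1$, assume also that $K$ is sufficiently large. Then there are $q\in(\frac tK,\frac{t+1}K)$ and $\gamma>0$ such that a linear code achieves
\[
(M,R)=\big(q+\phi(q)-\gamma,\ 2-2q\big).
\]
Hence, by memory sharing, every interior point of the segment joining the pairs (\ref{eq:TC}) for $t$ and $t+1$ can be strictly improved.
\end{theorem}

The new inner bound is the convex closure of $\cK$ and the pairs in these two theorems.

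\begin{corollary}\label{cor:new}
Let $K\geq4$. The following pairs lie outside $\cK$:
\begin{enumerate}
\item[(a)] $(M_{N-2},R_{N-2})$, when $N\leq K\leq2N-2$;
\item[(b)] $(M_r,R_r)$ for all $r=1,\ldots,N-2$, when $K=N$;
\item[(c)] the pairs in Theorem \ref{thm:two}.
\end{enumerate}
\end{corollary}

\subsection{Optimality under Linear Prefetching}

\begin{theorem}\label{thm:conv}
Let $3\leq N\leq K\leq2N-2$. Every code with linear prefetching satisfies
\begin{equation}
\Psi(M,R)\triangleq(K-1)\big(R+(N-1)M-N\big)+1-\frac{N-1}{N}M\geq0.\label{eq:Psi}
\end{equation}
Equality holds at the point $g=N-1$ of (\ref{eq:GV}) and at $(M_{N-2},R_{N-2})$. Thus (\ref{eq:Psi}) determines $R_{\rm lin}(M)$ for $\frac{N}{K(N-1)}\leq M\leq M_{N-2}$.
\end{theorem}

For $(N,K)=(3,3)$ this is the bound $10M+6R\geq15$ of \cite{CX}. For $(3,4)$ it reads $16M+9R\geq24$, and it is tight for $3/8\leq M\leq6/13$.

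For two files, put $\psi(p)=p-\phi(p)$, and let $M^*=q^*+\phi(q^*)$ with $q^*=\lfloor K/2\rfloor/K$. Note that $M^*\leq3/4$.

\begin{theorem}\label{thm:conv2}
Let $N=2$. For every $K\geq2$ and $M^*\leq M\leq2$,
\[
R_{\rm lin}(M)=2-M-\psi\Big(\frac{\max\{M,1\}}2\Big),
\]
and this rate is attained in the Zhang--Tian region.
\end{theorem}

For odd $K\geq5$ and for large even $K$, Theorems \ref{thm:two} and \ref{thm:conv2} classify the segments of the two-file Zhang--Tian bound. A segment is optimal under linear prefetching if and only if it lies in $M\leq1/K$ or in $M\geq M^*$.

\section{The New Coding Schemes}
\label{sec:codes}

Sections \ref{sec:prefetch}--\ref{sec:correct} prove Theorem \ref{thm:main}, and Section \ref{sec:twofiles} proves Theorem \ref{thm:two}.

\subsection{The Prefetching Strategy}
\label{sec:prefetch}

Let $E$ be the binary vector space spanned by $\varepsilon_1,\ldots,\varepsilon_N$, subject to the single relation $\sum_n\varepsilon_n=0$. Write $\Lambda^r$ for its $r$-th exterior power, and set $\Lambda_n=\varepsilon_n\wedge\Lambda^{r-1}$. Then
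\[
\dim\Lambda^r=\binom{N-1}{r},\qquad \dim\Lambda_n=\binom{N-2}{r-1},\qquad \dim(\Lambda^r/\Lambda_n)=\binom{N-2}{r}.
\]
There are $N$ independent layers, indexed by $s=1,\ldots,N$. In layer $s$, file $n$ consists of a tuple $(w_{n,1},\ldots,w_{n,K})$ of elements of $\Lambda^r$, subject to the following conditions:
\begin{itemize}
\item if $n\neq s$, every $w_{n,k}$ lies in $\Lambda_n$;
\item if $n=s$, all the $w_{n,k}$ lie in one coset of $\Lambda_n$.
\end{itemize}
In each layer, user $k$ caches $z_k=\sum_nw_{n,k}\in\Lambda^r$. Therefore
\[
F=NK\binom{N-2}{r-1}+\binom{N-2}{r},\qquad MF=N\binom{N-1}{r},
\]
which gives $M=M_r$.

\subsection{The Delivery Strategy}

Fix a demand and a layer $s$. Let $\cN$ be the set of requested files, and let $N^*$ be its size. We construct a subspace $B_s$ of values of this layer, and apply Lemma \ref{lem:coset} to $\bigoplus_sB_s$.

Let $\bar E$ be the quotient of $E$ by the vectors $\varepsilon_n$, $n\notin\cN$. It has dimension $N^*-1$. Consider the space of tuples $\bar\alpha=(\bar\alpha_n)_{n\in\cN}$, with entries in $\Lambda^r\bar E$, that satisfy
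\[
\sum_{n\in\cN}\bar\varepsilon_n\wedge\bar\alpha_n=0 .
\]
The left side ranges over all of $\Lambda^{r+1}\bar E$. Hence this space has dimension $\beta(N^*)$, where
\[
\beta(m)=m\binom{m-1}{r}-\binom{m-1}{r+1}.
\]

Fix a linear right inverse of the projection $\Lambda^r\to\Lambda^r\bar E$, and use it to lift each $\bar\alpha_n$ to $\alpha_n\in\Lambda^r$. Then $\sum_{n\in\cN}\varepsilon_n\wedge\alpha_n$ lies in the kernel of $\Lambda^{r+1}\to\Lambda^{r+1}\bar E$, which is $\sum_{n\notin\cN}\varepsilon_n\wedge\Lambda^r$. We can therefore choose $\alpha_n$ for $n\notin\cN$, as linear functions of $\bar\alpha$, such that
\begin{equation}
\sum_{n=1}^N\varepsilon_n\wedge\alpha_n=0.\label{eq:relation}
\end{equation}

Let $\partial_m$ be contraction with the linear functional $\varepsilon_n\mapsto\mathbf 1_{n=m}+\mathbf 1_{n=s}$. This functional is well defined on $E$, since its values sum to zero. The subspace $B_s$ consists of all the values
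\begin{equation}
w_{n,k}=\mathbf 1_{n=s}\,\alpha_n+\varepsilon_n\wedge\partial_{d_k}\alpha_n+\eta_{n,k},\label{eq:B}
\end{equation}
where $\eta_{n,k}=0$ for $n\in\cN$, and $\eta_{n,k}\in\Lambda_n$ is arbitrary for $n\notin\cN$. These values satisfy the conditions of Section \ref{sec:prefetch}.

\subsection{The Correctness of the Coding Scheme}
\label{sec:correct}

By the Leibniz rule, (\ref{eq:B}) can be rewritten as
\[
w_{n,k}=\mathbf 1_{n=d_k}\,\alpha_n+\partial_{d_k}(\varepsilon_n\wedge\alpha_n)+\eta_{n,k}.
\]
Summing over $n$ and using (\ref{eq:relation}), we obtain
\[
z_k=\alpha_{d_k}+\sum_{n\notin\cN}\eta_{n,k}.
\]
The projection of $z_k$ to $\Lambda^r\bar E$ is $\bar\alpha_{d_k}$. It determines $\alpha_{d_k}$, and by (\ref{eq:B}) this determines the whole tuple of file $d_k$. Thus every user can decode on $B_s$.

The same formula shows that the parametrization (\ref{eq:B}) is injective. Indeed, if $w=0$, then all $z_k$ vanish, so $\bar\alpha=0$, and then $\eta=0$. Consequently
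\[
\dim B_s=\beta(N^*)+(N-N^*)K\binom{N-2}{r-1}.
\]
For $2\leq m\leq N$, Pascal's rule gives
\[
\beta(m)-\beta(m-1)=m\binom{m-2}{r-1}\leq K\binom{N-2}{r-1}.
\]
Hence $\dim B_s\geq\beta(N)$ for every demand. By Lemma \ref{lem:coset}, the rate is at most
\[
N-\frac{N\beta(N)}{F}=N-\Big(N-\frac{N-1-r}{r+1}\Big)M_r=R_r .
\]
This proves Theorem \ref{thm:main}.\qed

\subsection{The Scheme for Two Files}
\label{sec:twofiles}

As in \cite{TC}, each user is assigned some linear forms of each file and caches generic combinations of them. We code part of each file across a few users, in the manner of the MDS-coded placements for offline users in \cite{MT}. This lowers the interference from a file that many users request, and raises it for a file that few request. The loss is recovered by sending unequal amounts of the two files. Such a dependence on the group sizes appears earlier in \cite{SG}.

The field $\F$ is taken sufficiently large. All fractions below are rational, and $F$ is chosen so that all dimensions are integers. We use three kinds of blocks. Users not mentioned in the description of a block see nothing of it.
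\begin{itemize}
\item A {\em line} is a one-dimensional space seen by $t+1$ users.
\item A {\em plane block} is $\F^2$. It is seen entirely by $t-1$ users, and three other users see $x$, $y$ and $x+y$.
\item A {\em pair block} is the $12$-dimensional space of tuples $(x_1,\ldots,x_9,f)$, where $f$ is a polynomial of degree at most $2$. It is seen entirely by $t-1$ users, and $18$ other users form nine pairs. The two users of pair $i$ see $x_i$ and $x_i+f(\xi_i)$, where the $\xi_i\in\F$ are distinct.
\end{itemize}
The file space $V=\F^F$ is a direct sum of lines and of blocks of one other kind. The latter occupy a fraction $\mu$ of $V$. For each kind, every assignment of users to roles occurs equally often. Let $L_k$ be the linear map on $V$ formed by everything that user $k$ sees. Its normalized rank is
\[
P=\frac{t+1-\mu/2}{K}.
\]

Put $\theta=\frac{\mu}{K(K-1)}$ and $\rho(a)=\min(1,t/a)$. For plane blocks, let $p(a)=\frac{a-1}{K-2}$. For pair blocks, let $p(a)$ be the probability that a uniformly random $(a-1)$-subset of $K-2$ users contains at least three of eight given disjoint pairs.

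\begin{lemma}\label{lem:blocks}
Let $\cA$ be a set of $a$ users, where $1\leq a\leq K-1$, and let $0\leq\delta'\leq(1-\mu)/\binom K{t+1}$. There is a subspace $B\subseteq V$ with $|B|=P-\delta'$ such that $L_k$ is injective on $B$ for every $k\notin\cA$, and
\begin{equation}
|L_lB|\leq\phi(P)+\theta\Big(\frac32p(a)-1\Big)-\rho(a)\delta'\qquad\text{for every }l\in\cA.\label{eq:interf}
\end{equation}
\end{lemma}

\begin{proof}
We first construct a subspace $B_0$ that works for one fixed user $k\notin\cA$. Include in $B_0$ every block that $k$ sees entirely. From each block of which $k$ sees just one form, include a one-dimensional subspace on which that form is nonzero, chosen as follows.

In a plane block, consider the other two users who see a single form. If at most one of them is in $\cA$, take the kernel of one of their forms, choosing the user in $\cA$ if there is one. If both are in $\cA$, take each of their kernels in half of the copies of the block.

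In a pair block, let $k$ belong to pair $i$. Suppose first that the partner of $k$ is in $\cA$ and that at most two other pairs are contained in $\cA$. Choose $f$ to vanish at the points of those pairs but not at $\xi_i$. Then choose $x_1,\ldots,x_9$ so that the forms of all paired users in $\cA$ vanish. The form of $k$ equals $\pm f(\xi_i)\neq0$, and we take the span of this vector. In every other case, take the $x_i$-axis.

Now $L_k$ is injective on $B_0$, and $|B_0|=P$. For $l\in\cA$, we compute $K(K-1)|L_lB_0|$ by counting the possible roles of $k$ and $l$. The lines contribute $(1-\mu)t(t+1)$. Either kind of the other blocks contributes
\[
\mu\Big[(t-1)(t-2)+3(t-1)+\frac32p(a)\Big]=\mu\Big[t^2-1+\frac32p(a)\Big].
\]
The three terms on the left correspond to both, exactly one, or neither of $k$ and $l$ seeing the entire block. Since $K(K-1)\phi(P)=(1-\mu)t(t+1)+\mu t^2$, this proves (\ref{eq:interf}) for $B_0$ when $\delta'=0$.

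Next consider the lines seen by $k$ and by exactly $\min(t,a)$ users of $\cA$. Such lines exist, and they occupy at least a fraction $(1-\mu)/\binom K{t+1}$ of $V$. Remove from $B_0$ a total of $\delta'F$ of them, evenly over the possible user sets. By symmetry, each $|L_lB_0|$ decreases by $\rho(a)\delta'$.

It remains to serve all users outside $\cA$ at once. For $k'\notin\cA$, exchanging the users $k$ and $k'$ permutes the blocks and so defines an automorphism $g_{k'}$ of $V$. It maps $\ker L_k$ onto $\ker L_{k'}$, and it preserves $\ker L_l$ for $l\in\cA$. Put $g=\sum_{k'\notin\cA}c_{k'}g_{k'}$. For each $k'$, the map $L_{k'}g$ is injective on $B_0$ when $c$ is the unit vector at $k'$. Hence some minor of this map is a nonzero polynomial in $c$. Over a large field, one choice of $c$ makes all these minors nonzero. Take $B=gB_0$. Since $g$ is injective on $B_0$ and maps $\ker L_l$ into itself, we have $|L_lB|\leq|L_lB_0|$.
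\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
On $[\frac tK,\frac{t+1}K]$, the function $\phi$ has slope $\sigma=\frac{2t}{K-1}<1$. We will choose $\delta$ proportional to $\theta$, with $(1-\sigma)\delta>\theta/2$, and set
\[
\gamma=(1-\sigma)\delta-\frac\theta2,\qquad q=P-\delta,\qquad M=q+\phi(q)-\gamma .
\]
For small $\mu>0$, we have $\frac tK<q<\frac{t+1}K\leq\frac12$, and Lemma \ref{lem:blocks} applies to all $\delta'\leq2\delta$. If all users request the same file, that file is sent, at rate $1\leq2-2q$.

Otherwise, let $a$ users request file 2 and $b=K-a$ users request file 1. Take $\delta_1,\delta_2\geq0$ with $\delta_1+\delta_2=2\delta$. Apply Lemma \ref{lem:blocks} to each file $n$, with $\delta'=\delta_n$ and with $\cA$ the set of users not requesting it. This gives subspaces $B_1$ and $B_2$ with $|B_1|+|B_2|=2q$. For a user $l$ requesting file 2, the space $L_lB_1\oplus L_lB_2$ has normalized dimension at most
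\[
P-\delta_2+\phi(P)+\theta\Big(\frac32p(a)-1\Big)-\rho(a)\delta_1
=M-\frac{3\theta}2\big(1-p(a)\big)+\big(1-\rho(a)\big)\delta_1 .
\]
The other group is symmetric. Therefore all these spaces have dimension at most $MF$, provided that
\begin{equation}
\big(1-\rho(a)\big)\delta_1\leq\frac{3\theta}2\big(1-p(a)\big),\qquad
\big(1-\rho(b)\big)\delta_2\leq\frac{3\theta}2\big(1-p(b)\big).\label{eq:cond}
\end{equation}

Suppose that (\ref{eq:cond}) can be met for every $a$. Each user $l$ applies $L_l$ to both files and caches $MF$ linear combinations of the results. Over a large field, these combinations can be chosen to be injective on $L_lB_1\oplus L_lB_2$ for all of the finitely many demands. Since $L_l$ is injective on $B_{d_l}$, Lemma \ref{lem:coset} applies to $B_1\oplus B_2$ and gives the rate $2-2q$.

If $a\leq t$, then $\delta_1=2\delta$ and $\delta_2=0$ satisfy (\ref{eq:cond}), and the case $b\leq t$ is symmetric. It remains to choose $\delta$ and to treat $a,b>t$.

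{\em Case 1: $K-2t\geq3$.} Use plane blocks, and let $\delta=\frac{3\theta K}{4(K-2t)}$. Then
\[
(1-\sigma)\delta=\frac\theta2\cdot\frac{3(K-2t-1)}{2(K-2t)}\cdot\frac K{K-1}>\frac\theta2 .
\]
The function $v(x)=x/(x-t)$ is convex and decreasing for $x>t$. The largest values of $\delta_1$ and $\delta_2$ allowed by (\ref{eq:cond}) sum to
\[
\frac{3\theta}2\cdot\frac{(b-1)v(a)+(a-1)v(b)}{K-2}\geq\frac{3\theta}2\,v\Big(\frac{2ab-K}{K-2}\Big)\geq\frac{3\theta}2\,v\Big(\frac K2\Big)=2\delta .
\]
Hence (\ref{eq:cond}) can be met.

{\em Case 2: $K-2t=2$.} Only $a=b=K/2$ remains. Use pair blocks, which is possible for $K\geq32$. As $K\to\infty$, the probability $p(K/2)$ tends to the probability that a binomial $(8,\frac14)$ variable is at least $3$. This limit is $21067/65536<1/3$, so $p(K/2)<1/3$ for large $K$. Take $\delta_1=\delta_2=\delta=K\theta/2$. Then $(1-\sigma)\delta=\frac{K\theta}{2(K-1)}>\frac\theta2$. Also $(1-\rho(K/2))\delta=\theta$, so (\ref{eq:cond}) holds.
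\end{proof}

For example, $K=5$, $t=1$ and $\mu=4/9$ give the pair $(7/18,121/90)$. The region $\cK$ requires $M=47/120$ at this rate.

\section{The Outer Bounds}
\label{sec:converse}

Let $T=W_1\oplus\cdots\oplus W_N$ be the space of linear forms on the library, where $W_n$ consists of the forms on file $n$. We identify a subspace of $T$ with the random values of its forms. Entropies are normalized by $F\log|\F|$, so that $H(U)=|U|$. The cache of user $k$ is a subspace $Z_k\subseteq T$. The bounds to be proved become weaker as $M$ grows. We may thus take $M$ to be the largest cache size, and enlarge the other caches so that $|Z_k|=M$ for all $k$.

For a transmission $X$, put $h(U)=H(U|X)$. The function $h$ is monotone, and it is submodular in the sense that
\[
h(U+U')+h(U\cap U')\leq h(U)+h(U').
\]
This holds because $U\cap U'$ is a function of each of $U$ and $U'$. It is the common information property \cite{HRSV}, which was also used in \cite{CX}. In addition, $|U|-h(U)=I(U;X)$ is monotone in $U$, and
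\[
h(T)\geq N-R,\qquad h(Z_k+W_{d_k})=h(Z_k)\leq M .
\]

\subsection{An Auxiliary Lemma}

The proof of the next lemma uses the standard uncrossing method for submodular functions.

\begin{lemma}\label{lem:pairs}
Let $Y_1,\ldots,Y_L$ be subspaces of a space $A$. For each $j$, let $f_j$ be a monotone submodular function on the subspaces of $A$, with $f_j(0)=0$. Suppose that $f_j(U)\geq|U|-e_j$ for all $U\subseteq Y_j$. Then, for every integer $s\geq0$,
\[
\sum_j\sum_{k\neq j}\big(f_j(Y_k)+e_j\big)\geq2s\sum_j|Y_j|-s(s+1)|A| .
\]
\end{lemma}

\begin{proof}
Set $U_0^j=A$ for all $j$, and $U_i^0=0$ for $i\geq1$. For $i,j\geq1$, define
\[
U_i^j=(Y_j+U_i^{j-1})\cap U_{i-1}^{j-1}.
\]
By induction, $U_i^j$ decreases in $i$ and vanishes for $i>j$. The two spaces being intersected have sum $Y_j+U_{i-1}^{j-1}$. Apply submodularity to them for $i=1,\ldots,m$ and add the results. For any submodular $f$, this gives
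\begin{equation}
\sum_{i=1}^mf(U_i^j)-\sum_{i=1}^mf(U_i^{j-1})\leq f(Y_j+U_m^{j-1})-f(U_m^{j-1}),\label{eq:uncross}
\end{equation}
with equality when $f=|\cdot|$.

For $m=L$ and $f(0)=0$, the right side of (\ref{eq:uncross}) is $f(Y_j)$. It follows that $\sum_{k<j}f_j(Y_k)\geq\sum_{i=1}^{j-1}f_j(U_i^{j-1})$. Since $f_j(U_i^{j-1})+e_j\geq|Y_j\cap U_i^{j-1}|$, we obtain
\[
\sum_{k<j}\big(f_j(Y_k)+e_j\big)\geq\sum_{m\geq1}|Y_j\cap U_m^{j-1}| .
\]
On the other hand, summing the equality case of (\ref{eq:uncross}) over $j$ gives
\[
\sum_j|Y_j\cap U_m^{j-1}|=\sum_j|Y_j|-\sum_{i=1}^m|U_i^L|\geq\sum_j|Y_j|-m|A| .
\]
Summing over $m=1,\ldots,s$ shows that the terms with $k<j$ contribute at least half of the claimed bound. Reversing the order of the subspaces gives the other half.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Relabel the users and the files by independent uniformly random permutations. Every relabeled code is a valid code, and all quantities below are averaged over the relabeling. They are therefore invariant under permutations of users and files.

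Put $S=2N-K\geq2$ and $Q=K-N$. We only use demands in which $S$ files are requested once and $Q$ files are requested twice. We call these files {\em single} and {\em double}. Let
\[
W_{-n}=\sum_{m\neq n}W_m,\qquad Y_n=Z_1\cap W_{-n},\qquad y=|Y_n| .
\]
Let $\pi_j:T\to T$ delete the $W_j$ component. For a demand in which user 1 alone requests file $j$, define
\[
e=M-h(Z_1),\qquad u_1=h(\pi_jY_n)\ \ (n\neq j\text{ single}),\qquad u_2=h(\pi_jY_n)\ \ (n\text{ double}).
\]
For a double file $m$, let $\Delta=M-h(W_m)$. These four quantities are nonnegative. If $Q=0$, set $u_2=\Delta=0$.

{\em Step 1.} For each $j$, choose such a demand and put $f_j(U)=h(\pi_jU)$ for $U\subseteq Z_1$. This function is monotone and submodular. If $U\subseteq Y_j$, then $\pi_jU=U$, and so $f_j(U)\geq|U|-I(Z_1;X)$. Apply Lemma \ref{lem:pairs} with $A=Z_1$ and $s=1$ to each relabeled code, and average. This gives
\[
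N\big[(N-1)e+(S-1)u_1+Qu_2\big]\geq2(Ny-M).
\]
As the left side is nonnegative, we conclude that
\begin{equation}
(N-1)e+(S-1)u_1+Qu_2\geq y-M/N.\label{eq:step1}
\end{equation}

{\em Step 2.} Fix a file $n$, and let $J_\ell=H(W_n|W_{-n},Z_1,\ldots,Z_\ell)$. Then $J_1=1-M+y$ and $J_K\geq0$. For each $\ell=1,\ldots,K-1$, choose a demand with the following properties:
\begin{itemize}
\item user $\ell+1$ requests file $n$, and users $1,\ldots,\ell$ do not;
\item file $n$ is double if $S\leq\ell\leq N-1$, and single otherwise;
\item users $1,\ldots,\ell$, in this order, request single files as long as one other than $n$ remains.
\end{itemize}
This is possible, because file $n$ is double only when $Q\geq1$, and then $\ell\leq K-2$. Since $S\geq2$, user 1 requests a single file $j\neq n$.

For $m\neq n,j$, let $c_m$ be the number of users among $1,\ldots,\ell$ who request file $m$. Let $U_m$ be the sum of $W_m$ and the caches of those users. Put $U=W_j+Z_1$ and $U'=\sum_{m\neq n,j}U_m$. Since user $\ell+1$ decodes file $n$,
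\[
J_\ell-J_{\ell+1}=H(Z_{\ell+1}|U+U')\geq h(T)-h(U+U').
\]
Both $U$ and $U'$ contain $\pi_jY_n$, and $h(U)=M-e$. Hence
\[
h(U+U')\leq M-e-u+\sum_{m\neq n,j}h(U_m),
\]
where $u=u_1$ if $n$ is single and $u=u_2$ if $n$ is double.

A user $k$ requesting file $m$ satisfies $H(Z_k|W_m,X)\leq M-h(W_m)$. Thus $h(U_m)\leq M$ for single $m$, and $h(U_m)\leq M+(c_m-1)\Delta$ for double $m$. Whether $n$ is single or double, the sum of $c_m-1$ over the double files $m\neq n$ equals
\[
\kappa_\ell=\max(\ell-S+1,0)-Q .
\]
Altogether,
\begin{equation}
J_\ell-J_{\ell+1}\geq N-R-(N-1)M+e+u-\kappa_\ell\Delta.\label{eq:step2}
\end{equation}

{\em Step 3.} Sum (\ref{eq:step2}) over $\ell$. The term $u_2$ occurs $Q$ times, and $u_1$ occurs $N-1\geq S-1$ times. Moreover,
\[
\sum_{\ell=1}^{K-1}\kappa_\ell=Q(2Q+1)-Q(K-1)=Q(K+2-2N)\leq0 .
\]
Using (\ref{eq:step1}), we arrive at
\[
1-M+y\geq(K-1)\big(N-R-(N-1)M\big)+y-M/N,
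\]
which is (\ref{eq:Psi}). Equality at the two stated points follows by substitution, and memory sharing attains the segment between them.\qed

\subsection{Proof of Theorem \ref{thm:conv2}}

The projections of $Z_k$ onto $W_1$ and $W_2$ have total normalized dimension at least $M$. Let $Y_k$ be the projection onto $W_2$, and let $P$ be the average of the $|Y_k|$. After exchanging the files if necessary, we have $P\geq M/2$.

Let $X_j$ be the transmission when user $j$ requests file 2 and all other users request file 1. For $U\subseteq W_2$, set $f_j(U)=H(U|W_1,X_j)$, and let $e_j=|Y_j|-f_j(Y_j)$. These satisfy the hypotheses of Lemma \ref{lem:pairs} with $A=W_2$. Decoding by user $j$ gives $f_j(W_2)=f_j(Y_j)$, and so
\[
2-R\leq H(W_1|X_j)+|Y_j|-e_j .
\]
Decoding by a user $k\neq j$ gives
\[
M\geq H(Z_k,W_1|X_j)=H(W_1|X_j)+f_j(Y_k).
\]
Therefore $M+R\geq2-|Y_j|+f_j(Y_k)+e_j$. Average this over the ordered pairs $(j,k)$, and apply Lemma \ref{lem:pairs} and (\ref{eq:phi}). The result is
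\[
M+R\geq2-P+\phi(P)=2-\psi(P).
\]
The function $\psi$ interpolates the values $\frac{t(K-t)}{K(K-1)}$, so it is concave and symmetric about $1/2$. Since $P\geq M/2$, we have $\psi(P)\leq\psi(\max\{M,1\}/2)$. This proves the outer bound.

For $N=2$, the pairs (\ref{eq:YMA}) and (\ref{eq:TC}) both satisfy $M+R=2-\psi(t/K)$. The bound is thus attained for $M\geq M^*$ by memory sharing between (\ref{eq:TC}) with $t=\lfloor K/2\rfloor$ and the pairs (\ref{eq:YMA}) with $t\geq\lceil K/2\rceil$.\qed

\section{Conclusion}
\label{sec:conclusion}

We enlarged the inner bound for coded caching by transposing the prefetching matrix, and by coding a part of each file across a few users. For linear prefetching, we determined a new segment of the tradeoff when $N\leq K\leq2N-2$, and the whole range $M\geq M^*$ for two files.

These results do not give the complete tradeoff. The outer bounds assume linear prefetching, and we claim no improvement for $N\geq3$ and $K\geq2N-1$. For two files, the gains are small and their optimal size is unknown. The corner points (\ref{eq:TC}) with $1<t<\lfloor K/2\rfloor$ are not decided here, nor is the last segment below $M^*$ for small even $K$. For $K=N$, the pairs (\ref{eq:YMA}), the pairs (\ref{eq:GV}) and those of Theorem \ref{thm:main} all lie on the curve $(M+1)(R+1)=N+1$. If this curve is an outer bound for linear prefetching, then all of them are optimal in that class. We have not been able to prove or disprove this.

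\section*{Appendix: Proof of Corollary \ref{cor:new}}

Let $\cC$ be the convex set of pairs that are componentwise no smaller than $(q+\phi(q),N-Nq)$ for some $q\in[0,1]$. We first show that the Zhang--Tian region and the pairs (\ref{eq:LLK}) lie in the convex set
\[
\cC^+=\cC+\{\lambda(1,-N/2):\lambda\geq0\}.
\]

The pairs (\ref{eq:TC}) clearly lie in $\cC$. For (\ref{eq:LLK}), draw $K$ out of $D$ objects, of which $j$ are marked, and let $t$ be the number of marked objects drawn. Then (\ref{eq:LLK}) is the expectation of
\begin{equation}
\left(\sum_{i=1}^N\frac{(t)_i}{(K)_i},\ N-\frac{Nt}K\right).\label{eq:mirror}
\end{equation}
Keeping only the first two terms of the sum shows that each of these pairs lies in $\cC$.

The pair (\ref{eq:special}) is either $(0,N)$, or $(jt/K,N-j)$ with $j=N-K+t\geq1$. Since $\phi(q)\leq q^2$, it lies in $\cC$ whenever $jt/K\geq j/N+j^2/N^2$. For $j\geq2$, this follows from $t/K\geq j/N$. For $j=1$ and $K>N$, it follows from $t/K\geq2/(N+1)$ if $N\geq3$, and from $t/K\geq3/4$ if $N=2$. For $j=1$ and $K=N$, the pair is (\ref{eq:TC}) with $t=1$.

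For the other patterns of \cite{ZT}, consider a demand in which every file is requested, and average the memory constraints over the $N$ leaders. Let $\ell(\cB)$ be the number of leaders in $\cB$, and let $i(\cB)\leq\ell(\cB)$ be the number of pieces sent. Each leader in $\cB$ saves $i(\cB)-1$ symbols. The finest partition has $i=\ell$ and gives (\ref{eq:TC}); see the appendix of \cite{ZT}. Any other pattern therefore has the pair (\ref{eq:TC}) shifted by
\begin{equation}
\binom Kt^{-1}\sum_{\cB}\big(\ell(\cB)-i(\cB)\big)\Big(\frac{\ell(\cB)}N,\,-1\Big).\label{eq:shift}
\end{equation}
A nonzero term has $\ell(\cB)\geq2$, so this pair lies in $\cC^+$.

{\em Proof of (a).} Here $N\geq3$. The coefficient of $M$ in $\Psi$ is $(K-1)\omega$, where
\[
\omega=N-1-\frac{N-1}{N(K-1)}\geq N-1-\frac1N>\frac N2 .
\]
Thus $\Psi$ increases in $M$, in $R$, and in the direction $(1,-N/2)$. At the corner of $\cC$ with $q=t/K$, its value is
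\[
\frac t{NK}+(t-1)\Big(\frac{\omega t}K-1\Big).
\]
This is positive for $t=0$ and $t=1$. It is positive for $t\geq3$, because $3\omega\geq2N-2\geq K$. For $t=2$, it equals
\[
\frac1K\Big[(2N-2-K)+\frac{2(K-N)}{N(K-1)}\Big]>0 .
\]
Hence $\Psi$ is bounded below by a positive constant on $\cC^+$. At the pairs (\ref{eq:GV}), with $j=N-g$, we have
\[
\frac{\Psi}{M}=\frac{(j-1)(Kj-N-1)}{N(N+1-j)},
\]
which is positive unless $j=1$. So the pair with $g=N-1$ is the only point of $\cK$ at which $\Psi=0$. The pair $(M_{N-2},R_{N-2})$ also has $\Psi=0$, and its memory is strictly larger. It is therefore outside $\cK$.

{\em Proof of (b).} When $K=N$, we have $\ell(\cB)=t+1$ for every $\cB$. By (\ref{eq:shift}), each pattern then lies on the segment between (\ref{eq:TC}) and (\ref{eq:YMA}). Also, (\ref{eq:special}) coincides with (\ref{eq:TC}). So it suffices to consider the pairs (\ref{eq:YMA}), (\ref{eq:TC}), (\ref{eq:GV}) and (\ref{eq:LLK}).

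All these pairs lie in the strictly convex set $(M+1)(R+1)\geq N+1$. The pairs (\ref{eq:YMA}) and (\ref{eq:GV}) are on its boundary. For (\ref{eq:TC}), the left side exceeds $N+1$ by $t(t-1)(N-t)/N$. The pairs (\ref{eq:mirror}) equal $(\frac t{N-t+1},N-t)$ and are on the boundary, so their averages (\ref{eq:LLK}) are in the interior unless $j\in\{0,D\}$.

Consequently, $\cK$ meets the boundary only at points where $M$ or $1/M$ is an integer. The pair $(M_r,R_r)$ is on the boundary, and $1/M_r=r+(r+1)/N$. For $1\leq r\leq N-2$, neither $M_r$ nor $1/M_r$ is an integer.

{\em Proof of (c).} Let $\phi_t$ be the affine function that agrees with $\phi$ on $[\frac tK,\frac{t+1}K]$. Its slope is $\sigma<1$. Put
\[
\Gamma(M,R)=M-q-\phi_t(q),\qquad q=1-R/2 .
\]
By the convexity of $\phi$, we have $\Gamma\geq0$ on $\cC$. In the direction $(1,-1)$, the function $\Gamma$ increases at the rate $(1-\sigma)/2>0$, so $\Gamma\geq0$ on $\cC^+$. For $N=2$, the two pairs (\ref{eq:GV}) are (\ref{eq:YMA}) and (\ref{eq:TC}) with $t=1$. Hence $\Gamma\geq0$ on $\cK$, whereas the pair in Theorem \ref{thm:two} has $\Gamma=-\gamma<0$.\qed

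\end{document}
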